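\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Tauberian theorems for exponential decay]{Optimal Tauberian theorems for the exponential decay of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the asymptotics of a Laplace transform $f$ at a negative abscissa of convergence $\sigma_0$ say about the decay rate of the tail of the measure. If some derivative of $f$ is unbounded at $\sigma_0$, then the lower rates compatible with these asymptotics fill exactly the interval $[(\sqrt T+\sqrt{T-1})^2\sigma_0,\sigma_0]$, where $T=\lim_n\limsup_{z\to\sigma_0+}f^{(n)}f^{(n+2)}/(f^{(n+1)})^2$. In particular, the asymptotics force the rate $\sigma_0$ if and only if $T=1$. This replaces a criterion of Mimica, which we show to be insufficient, by a necessary and sufficient one that contains the theorems of Nakagawa and of Benaim and Friz. We also find the optimal rate when the transform is known only up to a bounded factor or on the logarithmic scale, and we extend Nakagawa's theorem from poles to polar sets of singularities.
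\end{abstract}

\maketitle

\section{Introduction}

The Laplace transform $f(z)=\int_{[0,\infty)}e^{-zt}\nu(dt)$ of a positive measure $\nu$ is often more accessible than the measure itself, and Tauberian theory asks how much of $\nu$ can be recovered from the asymptotics of $f$ (see \cite{BGT}). In this article we answer this question for the exponential rate of decay of the tail of $\nu$.

Fix $\sigma_0\in(-\infty,0)$ and let $\M$ be the class of completely monotone functions with abscissa of convergence $\sigma_0$. The representing measure $\nu$ of $f\in\M$ is finite and has unbounded support, $f$ is holomorphic for $\mathrm{Re}\,z>\sigma_0$, and $\sigma_0$ is a singular point of $f$ \cite[p.~58]{Wi}. It is always true that $\limsup_{t\to\infty}t^{-1}\log\nu(t,\infty)=\sigma_0$ \cite[p.~44]{Wi}. What has to be found is the \emph{lower rate}
\[
 r(f):=\liminf_{t\to\infty}\frac1t\log\nu(t,\infty)\in[-\infty,\sigma_0].
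\]
The equality $r(f)=\sigma_0$ means that
\begin{equation}\label{eq:exact}
 \lim_{t\to\infty}\frac1t\log\nu(t,\infty)=\sigma_0 .
\end{equation}
For $n\in\N_0$ and $\lambda>0$ we write
\[
 f_n(\lambda):=(-1)^nf^{(n)}(\sigma_0+\lambda)=\int_{[0,\infty)}s^ne^{-(\sigma_0+\lambda)s}\nu(ds).
\]
For functions of $\lambda$, the symbol $\sim$ means that their quotient tends to $1$ as $\lambda\to0+$, and $\asymp$ that it lies between two positive constants for small $\lambda$.

Nakagawa \cite{Na} proved \eqref{eq:exact} when $\sigma_0$ is a pole of $f$, and gave an example in which \eqref{eq:exact} fails. Two conditions on the real axis were found by Benaim and Friz \cite[Criteria I and II]{BF}. In our notation they read as follows.

\begin{Thm}[Benaim--Friz]\label{thm:BF}
Let $f\in\M$. If $f_n$ for some $n\in\N_0$, or $\log f_0$, varies regularly at $0$ with a negative index, then \eqref{eq:exact} holds.
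\end{Thm}

Corrections to the exponential term, when $\log f_0$ lies between two powers of $1/\lambda$, are studied in \cite{Al}. Mimica \cite[Theorem 1.2]{Mi} proposed to dispense with regular variation. His theorem asserts \eqref{eq:exact} whenever, for some $n\in\N_0$,
\begin{equation}\label{eq:Mi}
 \limsup_{\lambda\to0+}\lambda\log f_n(\lambda)=0\qquad\text{and}\qquad
 \limsup_{\lambda\to0+}\frac{f_n(2\lambda)}{f_n(\lambda)}<1 .
\end{equation}
The argument in \cite{Mi} takes the function $t^{-1}\log\nu(t,\infty)$ to be monotone. It need not be, and the assertion fails.

\begin{Ex}\label{ex:dyadic}
Let $\nu=\sum_{k\ge0}2^ke^{\sigma_02^k}\delta_{2^k}$. Then $f_0(\lambda)=\sum_k2^ke^{-\lambda2^k}\asymp1/\lambda$ and $f_0(\lambda)=e^{-\lambda}+2f_0(2\lambda)$, so \eqref{eq:Mi} holds with $n=0$. But $2^{-k}\log\nu(2^k,\infty)\to2\sigma_0$.
\end{Ex}

In Section \ref{sec:app} we will see that \eqref{eq:Mi} even allows $r(f)=-\infty$. We therefore look for the weakest hypothesis of this kind under which \eqref{eq:exact} is true, and for the best bound on $r(f)$ when it is not. Of \eqref{eq:Mi} we keep only the following consequence of the second condition:
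\begin{itemize}
 \item[{\bf (A)}] $f_n(0+)=\infty$ for some $n\in\N_0$.
\end{itemize}
The least such $n$ is denoted by $N$; then $f_n(0+)=\infty$ for all $n\ge N$. Put
\[
 R_n(\lambda):=\frac{f_n(\lambda)f_{n+2}(\lambda)}{f_{n+1}(\lambda)^2},\qquad
 T_n:=\limsup_{\lambda\to0+}R_n(\lambda).
\]
By the Cauchy--Schwarz inequality, $T_n\in[1,\infty]$. Our main result is the following.

\begin{Thm}\label{thm:main}
Let $f\in\M$ satisfy (A). Then $T:=\lim_{n\to\infty}T_n$ exists in $[1,\infty]$ and equals $\inf_{n\ge N}T_n$. With
\[
 Q:=\bigl(\sqrt T+\sqrt{T-1}\,\bigr)^2
\]
we have
\begin{equation}\label{eq:range}
 \{r(g):\ g\in\M,\ g_n\sim f_n\text{ for all }n\in\N_0\}=[Q\sigma_0,\sigma_0].
\end{equation}
More precisely:
\begin{itemize}
\item[(i)] $r(f)\ge Q\sigma_0$. The same bound holds for every $g\in\M$ such that $g_n\sim f_n$ for a single $n\ge N$ with $T_n<\infty$.
\item[(ii)] For every $b\in[1,Q]$, including $b=\infty$ if $Q=\infty$, there is $g\in\M$ with $g(0)=f(0)$, $g_n\sim f_n$ for all $n\in\N_0$, and $r(g)=b\sigma_0$.
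\end{itemize}
\end{Thm}

No regular variation, scaling or growth condition is assumed. Since $g(0)=f(0)$ in (ii), the theorem is also optimal among probability measures. Condition (A) is unavoidable, as the next statement shows.

\begin{Cor}\label{cor:iff}
For $f\in\M$ the following are equivalent:
\begin{itemize}
\item[(a)] there is $n\in\N_0$ such that $r(g)=\sigma_0$ for every $g\in\M$ with $g_n\sim f_n$;
\item[(b)] (A) holds and
\[
 \lim_{n\to\infty}\ \limsup_{\lambda\to0+}\frac{f^{(n)}(\sigma_0+\lambda)\,f^{(n+2)}(\sigma_0+\lambda)}{f^{(n+1)}(\sigma_0+\lambda)^2}=1 .
\]
\end{itemize}
\end{Cor}

Thus every valid criterion for \eqref{eq:exact} that depends only on the asymptotic equivalence class of a derivative of $f$ is a special case of (b). This includes both parts of Theorem \ref{thm:BF}, and with them Nakagawa's theorem and \cite[Corollaries 1.3 and 1.4]{Mi} for $\sigma_0<0$.

Often $f_n$ is known only up to a bounded factor, or only on the logarithmic scale. These cases have exact answers as well. Fix $n\ge N$. For large $t$ the equation $f_{n+1}(\lambda)=tf_n(\lambda)$ has a unique solution $\lambda=\ell(t)$, and $L(t):=\log f_n(\ell(t))$ increases to infinity (see Section \ref{sec:exp}). With $\inf\emptyset=\infty$, let
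\begin{align*}
 Q_{\asymp}&:=\inf\Bigl\{q>1:\ \lim_{t\to\infty}\bigl(L(qt)-L(t)\bigr)=\infty\Bigr\},\\
 Q_{\log}&:=\inf\Bigl\{q>1:\ \liminf_{t\to\infty}L(qt)/L(t)>1\Bigr\}.
\end{align*}

\begin{Thm}\label{thm:rough}
Let $f\in\M$ satisfy (A) and let $n\ge N$. Then
\begin{align*}
 \inf\{r(g):\ g\in\M,\ g_n\asymp f_n\}&=Q_{\asymp}\,\sigma_0,\\
 \inf\{r(g):\ g\in\M,\ \log g_n\sim\log f_n\}&=Q_{\log}\,\sigma_0 .
\end{align*}
Moreover, $Q_\asymp=1$ if and only if $T_n=1$.
\end{Thm}

So two-sided estimates for $f_n$ force \eqref{eq:exact} precisely when $R_n(\lambda)\to1$, and $Q_{\log}=1$ is the necessary and sufficient form of the second criterion in Theorem \ref{thm:BF}.

If (A) fails, then by Corollary \ref{cor:iff} information of another kind is needed. The following complement to our results uses analytic continuation.

\begin{Thm}\label{thm:polar}
Let $f\in\M$. Suppose that $f$ continues to a single-valued holomorphic function on $\Delta\setminus E$, where $\Delta$ is an open disc centered at $\sigma_0$ and $E$ is a compact polar set (that is, of logarithmic capacity zero). Then \eqref{eq:exact} holds.
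\end{Thm}

Hence the pole in Nakagawa's theorem may be replaced by an essential singularity, or by a limit point of countably many singularities. For instance, the theorem applies to $f_0(\lambda)=\sum_{k\ge1}e^{-k}/(\lambda+1/k)$, for which (A) fails.

Several ingredients of the proofs are borrowed. Tilted measures are used in both \cite{BF} and \cite{Mi}. For power series it is known that a gap forces the tilted laws to have a large variance. This goes back to Bo\u{\i}chuk and Gol'dberg, and Lemma \ref{lem:var} adapts the probabilistic argument of \cite{CFFM}, where power series with the analogue of $T_0=1$ are studied under the name of clans. The constant $(1+q)^2/(4q)$ below is that of Kantorovich's inequality. The lower bounds in Theorem \ref{thm:rough} use the change of measure that is standard in large deviations. Theorem \ref{thm:polar} transfers to Laplace transforms the overconvergence argument of Ostrowski, in the potential theoretic form of Bourion \cite{Bo}; see also \cite{KMN}. The main new step is a converse to the variance argument (Lemma \ref{lem:key}): a large variance that persists under differentiation can come only from intervals that are invisible in the asymptotics of $f$.

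The paper is organized as follows. Section \ref{sec:exp} contains the lower bounds for the tail. In Section \ref{sec:tauber} we prove their converse and deduce Theorem \ref{thm:main} and Corollary \ref{cor:iff}. Theorems \ref{thm:rough} and \ref{thm:polar} are proved in Sections \ref{sec:rough} and \ref{sec:polar}. In Section \ref{sec:app} we discuss regular variation, scaling conditions and random sums.

\section{Exponential decay}\label{sec:exp}

Let $f\in\M$ have the representing measure $\nu$ and put $\mu(ds):=e^{-\sigma_0s}\nu(ds)$. For $n\in\N_0$ and $\lambda>0$ consider the probability measure
\[
 P_{n,\lambda}(ds):=\frac{s^ne^{-\lambda s}\mu(ds)}{f_n(\lambda)} .
\]
It is non-degenerate, its mean is $m_n(\lambda):=f_{n+1}(\lambda)/f_n(\lambda)$, and its second moment is $R_n(\lambda)m_n(\lambda)^2$. Differentiation gives
\begin{equation}\label{eq:ode}
 (\log f_n)'=-m_n,\qquad (1/m_n)'=R_n-1>0 .
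\end{equation}
If (A) holds and $n\ge N$, then
\begin{equation}\label{eq:escape}
 \lim_{\lambda\to0+}P_{n,\lambda}([0,s])=0\quad\text{for every }s>0 .
\end{equation}
In that case $m_n$ is continuous and strictly decreasing with $m_n(0+)=\infty$, and $\ell$ is its inverse.

We measure how visible the interval $(t,qt)$ is in $f_n$ by
\[
 V_n(t,q):=\sup_{\lambda>0}P_{n,\lambda}\bigl((t,qt)\bigr),\qquad t>0,\ q>1 .
\]

\begin{Lem}\label{lem:rate}
Let $f\in\M$.
\begin{itemize}
\item[(i)] If $\liminf_{t\to\infty}V_n(t,q)>0$ for some $n\in\N_0$, then $r(f)\ge q\sigma_0$.
\item[(ii)] If $\nu((t_k,q_kt_k))=0$, where $t_k\to\infty$ and $q_k\to q\in(1,\infty]$, then $r(f)\le q\sigma_0$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) There is $c>0$ such that for every large $t$ some $\lambda>0$ satisfies
\[
 cf_n(\lambda)\le\int_{(t,qt)}s^ne^{-\lambda s-\sigma_0s}\nu(ds)\le(qt)^ne^{-\lambda t-\sigma_0qt}\nu(t,\infty).
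\]
The claim follows because $e^{\lambda t}f_n(\lambda)\ge\int_{[0,t]}s^n\mu(ds)$, which is bounded away from $0$ for large $t$.

(ii) For $0<\varepsilon<-\sigma_0$ and large $k$ we have
\[
 \nu(t_k,\infty)=\nu([q_kt_k,\infty))\le f_0(\varepsilon)e^{(\sigma_0+\varepsilon)q_kt_k}.
\]
Hence $r(f)\le q(\sigma_0+\varepsilon)$, and we let $\varepsilon\to0$.
\end{proof}

Put $K(q):=(1+q)^2/(4q)$. This is an increasing bijection of $[1,\infty]$ onto itself, with inverse $T\mapsto(\sqrt T+\sqrt{T-1})^2$.

\begin{Lem}\label{lem:var}
Assume (A). If $n\ge N$, $1<q<\infty$ and $T_n<K(q)$, then $\liminf_{t\to\infty}V_n(t,q)>0$.
\end{Lem}

\begin{proof}
For large $t$ choose $\lambda$ with $m_n(\lambda)=2qt/(1+q)$. Then $\lambda\to0$ as $t\to\infty$, and
\begin{align*}
 \int(s-t)(qt-s)P_{n,\lambda}(ds)&=(1+q)t\,m_n(\lambda)-qt^2-R_n(\lambda)m_n(\lambda)^2\\
 &=qt^2\Bigl(1-\frac{R_n(\lambda)}{K(q)}\Bigr).
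\end{align*}
The integrand is non-positive outside $(t,qt)$ and never exceeds $(q-1)^2t^2/4$. Therefore
\[
 \liminf_{t\to\infty}V_n(t,q)\ge\frac{4q}{(q-1)^2}\Bigl(1-\frac{T_n}{K(q)}\Bigr)>0 .\qedhere
\]
\end{proof}

When $T_n$ is finite, an asymptotic relation for $f_n$ may be differentiated.

\begin{Lem}\label{lem:diff}
Assume (A), $n\ge N$ and $T_n<\infty$. If $g\in\M$ and $g_n\sim f_n$, then $g_k\sim f_k$ for all $k\ge n$.
\end{Lem}

\begin{proof}
By \eqref{eq:ode} there is $C$ with $0<(1/m_n)'\le C$ near $0$, and $1/m_n(0+)=0$. Let $\lambda$ be small, $t=m_n(\lambda)$ and $\delta=1/(2C)$. Then $\delta/t\le\lambda/2$ and $m_n\le2t$ on $[\lambda-\delta/t,\lambda]$, so that $f_n(\lambda-\delta/t)\le e^{2\delta}f_n(\lambda)$. Since $|f_n(z)|\le f_n(\mathrm{Re}\,z)$, and likewise for $g_n$, the holomorphic functions
\[
 \Phi_\lambda(z):=\frac{g_n(\lambda+z/t)-f_n(\lambda+z/t)}{f_n(\lambda)},\qquad|z|<\delta,
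\]
are bounded by $3e^{2\delta}$ for small $\lambda$. They tend to $0$ on $(-\delta,\delta)$ as $\lambda\to0+$. By Vitali's theorem $\Phi_\lambda^{(j)}(0)\to0$ for each $j$, that is,
\[
 g_{n+j}(\lambda)-f_{n+j}(\lambda)=o\bigl(t^jf_n(\lambda)\bigr).
\]
Finally, $t^jf_n(\lambda)\le f_{n+j}(\lambda)$ by Jensen's inequality.
\end{proof}

\section{The optimal Tauberian theorem}\label{sec:tauber}

We begin with the converse of Lemma \ref{lem:var}.

\begin{Lem}\label{lem:key}
Assume (A). If $n\ge N$, $1<q<\infty$ and $\liminf_{t\to\infty}V_n(t,q)>0$, then $\limsup_{k\to\infty}T_k\le K(q)$.
\end{Lem}

\begin{proof}
There are $c,t_0>0$ and, for each $t\ge t_0$, a number $\lambda_t>0$ with $P_{n,\lambda_t}((t,qt))\ge c$. Put
\[
 B:=1+\frac1c,\qquad\kappa:=\frac{\log q}{q-1},\qquad\theta:=\min\{1-\kappa,\ q\kappa-1\}>0 .
\]
Fix $k\in\N$ with $p:=k\theta>2$. Let $\lambda>0$ and let $X$ have the law $P_{n+k,\lambda}$, so that $X>0$ almost surely.

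\emph{Step 1. For every $t\ge t_0$,}
\begin{equation}\label{eq:dich}
 \E\bigl[(X/(qt))^p\bigr]\le B\qquad\text{or}\qquad\E\bigl[(t/X)^p\bigr]\le B .
\end{equation}
Let $\beta=\lambda-\lambda_t\in\R$ and $w(s)=s^ke^{-\beta s}$. The law of $X$ has the density $w/W$ with respect to $P_{n,\lambda_t}$, where $W=\int w\,dP_{n,\lambda_t}$. Since $\log w$ is concave,
\[
 W\ge c\min\{w(t),w(qt)\}.
\]

Suppose that $\beta t\ge k\kappa$. Then $w(qt)\le w(t)$, so $W\ge cw(qt)$. For $x\ge1$, using $x-1\ge\log x$,
\[
 \log\frac{w(qtx)}{w(qt)}=k\log x-\beta qt(x-1)\le k(1-q\kappa)\log x\le-p\log x .
\]
Thus $(s/(qt))^pw(s)/W\le1/c$ for $s\ge qt$. This gives the first inequality in \eqref{eq:dich}.

Suppose that $\beta t<k\kappa$. Then $w(t)<w(qt)$, so $W\ge cw(t)$. For $0<x\le1$, using $0\le1-x\le-\log x$,
\[
 \log\frac{w(tx)}{w(t)}=k\log x+\beta t(1-x)\le k(1-\kappa)\log x\le p\log x .
\]
Thus $(t/s)^pw(s)/W\le1/c$ for $0<s\le t$. This gives the second inequality.

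\emph{Step 2. For small $\lambda$, one value of $t$ satisfies both inequalities.}
Define $\tau\in(0,\infty)$ by $\E[(X/(q\tau))^p]=B$. Since $\E X=m_{n+k}(\lambda)\to\infty$, we have $\tau>t_0$ for all small $\lambda$. For $t_0\le t<\tau$ the first inequality in \eqref{eq:dich} fails, so the second holds. Letting $t\uparrow\tau$, we see that $Y:=X/\tau$ satisfies
\[
 \E[(Y/q)^p]\le B\qquad\text{and}\qquad\E[Y^{-p}]\le B .
\]

\emph{Step 3. Truncation.}
Let $Z:=\min\{\max\{Y,1\},q\}$. Bernoulli's inequality gives $(x-1)^2\le4p^{-2}x^p$ for $x\ge1$. We apply it to $x=Y/q$ when $Y>q$, and to $x=1/Y$ when $Y<1$, in which case $1-Y\le x-1$. This yields
\[
 \E[(Y-Z)^2]\le8q^2Bp^{-2}=:\varepsilon_k^2 .
\]
Here $\varepsilon_k$ does not depend on $\lambda$ and tends to $0$ as $k\to\infty$. From $(Z-1)(q-Z)\ge0$ we get
\[
 \E[Z^2]\le(1+q)\E Z-q\le K(q)(\E Z)^2 .
\]
As $\E Z\ge1$, it follows that, if $\varepsilon_k<1$, then for all small $\lambda$
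\[
 R_{n+k}(\lambda)^{1/2}=\frac{(\E[Y^2])^{1/2}}{\E Y}\le\frac{K(q)^{1/2}\,\E Z+\varepsilon_k}{\E Z-\varepsilon_k}\le\frac{K(q)^{1/2}+\varepsilon_k}{1-\varepsilon_k}.
\]
Let $\lambda\to0+$ and then $k\to\infty$.
\end{proof}

\begin{Prop}\label{prop:Q}
Under (A), $T_n$ converges to $T=\inf_{n\ge N}T_n$, and
\[
 Q=\inf\Bigl\{q>1:\ \liminf_{t\to\infty}V_n(t,q)>0\text{ for some }n\ge N\Bigr\}.
\]
\end{Prop}

\begin{proof}
Denote the last infimum by $Q'$. Lemma \ref{lem:key} gives $\limsup_kT_k\le K(Q')$, and Lemma \ref{lem:var} gives $K(Q')\le T_n$ for every $n\ge N$.
\end{proof}

To treat all derivatives at once we need to know that an interval which is invisible in one derivative is invisible in the lower ones.

\begin{Lem}\label{lem:mono}
We have $V_n(t,q)\le e^qV_{n+1}(t,q)$ for all $n\in\N_0$, $t>0$ and $q>1$.
\end{Lem}

\begin{proof}
The density of $P_{n+1,\lambda+1/t}$ with respect to $P_{n,\lambda}$ is proportional to $(s/t)e^{-s/t}$. This function is at most $1$ everywhere and at least $e^{-q}$ on $(t,qt)$.
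\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement on $T$ is in Proposition \ref{prop:Q}, and \eqref{eq:range} follows from (i) and (ii).

(i) Proposition \ref{prop:Q} and Lemma \ref{lem:rate}(i) give $r(f)\ge Q\sigma_0$. If $g$ is as stated, then $g_k\sim f_k$ for all $k\ge n$ by Lemma \ref{lem:diff}. Hence $g$ satisfies (A) and has the same $T$ as $f$, and the bound applies to $g$.

(ii) We delete a sequence of invisible intervals from $\mu$, add a small density outside them, and restore the finite moments.

\emph{The intervals.} If $b=1$, put $U=\emptyset$. If $b>1$, choose $q_k\in(1,b)$, $k\in\N$, with $q_k\to b$. Since $q_k<Q$, Proposition \ref{prop:Q} gives $\liminf_{t\to\infty}V_{N+k}(t,q_k)=0$. By Lemma \ref{lem:mono} we can choose $t_k>0$ successively so that $t_{k+1}>q_kt_k+1$ and
\[
 V_n(t_k,q_k)\le2^{-k}\quad\text{for }N\le n\le N+k .
\]
Put $U=\bigcup_k(t_k,q_kt_k)$. For $j>n\ge N$ we have $P_{n,\lambda}(U)\le P_{n,\lambda}([0,q_jt_j])+2^{-j}$. Hence, by \eqref{eq:escape},
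\begin{equation}\label{eq:invisible}
 \lim_{\lambda\to0+}P_{n,\lambda}(U)=0\quad\text{for all }n\ge N .
\end{equation}

\emph{The measure.} Let $\varphi_j(s)=s^j$ for $0\le j<N$, and $\varphi_N(s)=e^{\sigma_0s}$. These functions are integrable with respect to $\mu$ and to $e^{-\sqrt s}ds$. Choose $s_0$ so that $[0,s_0)$ contains $N+1$ points of the support of $\mu$. By Rolle's theorem, a non-trivial linear combination of $\varphi_0,\dots,\varphi_N$ has at most $N$ zeros. Therefore the Gram matrix $\bigl(\int_{[0,s_0]}\varphi_i\varphi_j\,d\mu\bigr)_{i,j}$ is invertible.

For $s_1>s_0$ and a linear combination $h$ of the $\varphi_j$ define
\[
 \widetilde\mu(ds):=\begin{cases}
 \bigl(1+h(s)\mathbf 1_{[0,s_0]}(s)\bigr)\mu(ds)&\text{on }[0,s_1],\\
 \mathbf 1_{U^c}(s)\bigl(\mu(ds)+e^{-\sqrt s}ds\bigr)&\text{on }(s_1,\infty).
 \end{cases}
\]
There is exactly one $h$ for which $\int\varphi_j\,d\widetilde\mu=\int\varphi_j\,d\mu$ for $0\le j\le N$. Its coefficients depend linearly on the numbers $\int_{(s_1,\infty)}\varphi_j\,d(\mu-\widetilde\mu)$, which tend to $0$ as $s_1\to\infty$. We fix $s_1$ so large that $|h|\le1$ on $[0,s_0]$. Then $\widetilde\mu$ is a positive measure. Let $g$ be the Laplace transform of $\widetilde\nu(ds):=e^{\sigma_0s}\widetilde\mu(ds)$.

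\emph{The asymptotics.} By the choice of $h$, we have $g(0)=f(0)$ and $g_n(0+)=f_n(0+)\in(0,\infty)$ for $n<N$. For $n\ge N$, \eqref{eq:invisible} gives
\[
 |g_n(\lambda)-f_n(\lambda)|\le\int_{[0,s_0]}s^n\mu(ds)+\int_0^\infty s^ne^{-\sqrt s}ds+f_n(\lambda)P_{n,\lambda}(U)=o(f_n(\lambda)).
\]
So $g_n\sim f_n$ for every $n$. As $g_0$ is finite on $(0,\infty)$ and $g_N(0+)=\infty$, we have $g\in\M$.

\emph{The rate.} The inequality $r(g)\le b\sigma_0$ is automatic if $b=1$, and follows from Lemma \ref{lem:rate}(ii) if $b>1$. For the opposite inequality we may assume $b<\infty$. Let $t>s_1$. If $(t,t+1)$ does not meet $U$, put $u=t$. If it meets $(t_k,q_kt_k)$, put $u=q_kt_k$, so that $t<u\le q_k(t+1)$. In both cases $(u,u+1)$ does not meet $U$, whence
\[
 \widetilde\nu(t,\infty)\ge e^{\sigma_0(u+1)-\sqrt{u+1}} .
\]
Since $\limsup_{t\to\infty}u/t\le b$, we obtain $r(g)\ge b\sigma_0$.
\end{proof}

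\begin{proof}[Proof of Corollary \ref{cor:iff}]
If (b) holds, then (a) follows from Theorem \ref{thm:main}(i), with any $n\ge N$ such that $T_n<\infty$.

Assume (a), and suppose that $f_n(0+)<\infty$. For a suitable $c>0$, the Laplace transform $g\in\M$ of $c\sum_{k\ge1}\exp(\sigma_0k!-\sqrt{k!})\,\delta_{k!}$ satisfies $g_n(0+)=f_n(0+)$. But $r(g)=-\infty$ by Lemma \ref{lem:rate}(ii), contrary to (a). Hence (A) holds, and Theorem \ref{thm:main}(ii) forces $Q=1$, that is, $T=1$.
\end{proof}

\section{Two-sided and logarithmic estimates}\label{sec:rough}

In this section $n\ge N$ is fixed. For $q>1$ and large $t$ let
\[
 J(t):=[\ell(qt),\ell(t)],\qquad D(t):=t\bigl(\ell(t)-\ell(qt)\bigr).
\]
On $J(t)$ we have $t\le m_n\le qt$, so \eqref{eq:ode} gives
\begin{equation}\label{eq:D}
 D(t)\le L(qt)-L(t)\le qD(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
\emph{Lower bounds.} Let $g\in\M$. Suppose that either $q>Q_\asymp$ and $g_n\asymp f_n$, or $q>Q_{\log}$ and $\log g_n\sim\log f_n$. Put $\omega(t):=\max_{J(t)}|\log(g_n/f_n)|$. In both cases
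\begin{equation}\label{eq:omega}
 D(t)\to\infty\quad\text{and}\quad\omega(t)=o(D(t))\qquad\text{as }t\to\infty .
\end{equation}
In the first case this follows from \eqref{eq:D}, since $\omega$ is bounded. In the second, \eqref{eq:D} gives $D(t)\ge cL(qt)$ for some $c>0$ and large $t$, while $\omega(t)=o(L(qt))$.

Write $J(t)=[\lambda-h,\lambda+h]$, so that $ht=D(t)/2$. Let $Y$ have the law $P_{n,\lambda}$ formed from $g$ in place of $f$. By \eqref{eq:ode},
\[
 \E e^{-hY}=\frac{g_n(\lambda+h)}{g_n(\lambda)}\le e^{2\omega(t)-ht},\qquad
 \E e^{hY}=\frac{g_n(\lambda-h)}{g_n(\lambda)}\le e^{2\omega(t)+hqt}.
\]
For $\varepsilon\in(0,1)$, Markov's inequality and \eqref{eq:omega} give
\[
 \P\bigl(Y\le(1-\varepsilon)t\bigr)+\P\bigl(Y\ge(q+\varepsilon)t\bigr)\le2e^{2\omega(t)-\varepsilon D(t)/2}\to0 .
\]
Lemma \ref{lem:rate}(i), applied to $g$, yields $r(g)\ge\frac{q+\varepsilon}{1-\varepsilon}\sigma_0$. Now let $\varepsilon\to0$ and let $q$ decrease to $Q_\asymp$ or $Q_{\log}$.

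\emph{Upper bounds.} Since $r(f)\le\sigma_0$, there is nothing to prove when the constant in question equals $1$. Otherwise let $1<q<Q_\asymp$, respectively $1<q<Q_{\log}$. It suffices to find $g$ in the relevant class with $r(g)\le q\sigma_0$. There is a sequence $t_k\to\infty$ along which $d_k:=L(qt_k)-L(t_k)$ is bounded, respectively $o(L(t_k))$. As $\log f_n$ is convex,
\[
 a(t):=\min_{\lambda>0}e^{\lambda t}f_n(\lambda)=e^{L(t)+t\ell(t)} .
\]
Define
\[
 G_k(\lambda):=a(t_k)e^{-\lambda t_k}+a(qt_k)e^{-\lambda qt_k},\qquad
 H_k(\lambda):=\int_{(t_k,qt_k)}s^ne^{-\lambda s}\mu(ds).
\]
Then $G_k\le2f_n$. For fixed $k$ we have $G_k/f_n\to0$ as $\lambda\to0+$. For fixed $\delta\in(0,1]$ we have $G_k/f_n\to0$ uniformly on $[\delta,1]$ as $k\to\infty$, because $G_k\le2f_n(\delta/2)e^{-\delta t_k/2}$ there. Passing to a subsequence, we may therefore assume that $t_{k+1}>qt_k$ and that there are $1=\delta_0>\delta_1>\dots>0$ with
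\[
 G_k\le2^{-k}f_n\quad\text{on }(0,1]\setminus[\delta_k,\delta_{k-1}),\qquad k\in\N .
\]
Consequently $\sum_kG_k\le3f_n$ on $(0,1]$.

Form $\widetilde\mu$ from $\mu$ by deleting the intervals $(t_k,qt_k)$ and adding an atom of mass $s^{-n}a(s)$ at each of their endpoints $s$. Let $g$ be the Laplace transform of $e^{\sigma_0s}\widetilde\mu(ds)$. Then
\[
 g_n=\Bigl(f_n-\sum_kH_k\Bigr)+\sum_kG_k\le4f_n\quad\text{on }(0,1],
\]
and the term in parentheses is non-negative. To bound $g_n$ from below, note that
\[
 H_k(\lambda)\le e^{L(t_k)}\max_{s\in\{t_k,qt_k\}}e^{(\ell(t_k)-\lambda)s}.
\]
If $\lambda\ge\ell(t_k)$, the right side equals $a(t_k)e^{-\lambda t_k}\le G_k(\lambda)$. If $\lambda<\ell(t_k)$, it is at most $e^{qD(t_k)}a(qt_k)e^{-\lambda qt_k}\le e^{qd_k}G_k(\lambda)$, by \eqref{eq:D}. Hence
\[
 f_n(\lambda)\le e^{qd(\lambda)}g_n(\lambda),\qquad\text{where }d(\lambda):=\max\bigl(\{0\}\cup\{d_k:\ell(t_k)>\lambda\}\bigr).
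\]
In the first case $d$ is bounded, so $g_n\asymp f_n$. In the second, $\ell(t_k)>\lambda$ implies $L(t_k)\le\log f_n(\lambda)$, so $d(\lambda)=o(\log f_n(\lambda))$ and $\log g_n\sim\log f_n$. In both cases $g_n$ is finite on $(0,1]$ and unbounded, so $g\in\M$. Lemma \ref{lem:rate}(ii) gives $r(g)\le q\sigma_0$.

\emph{The case $Q_\asymp=1$.} By \eqref{eq:D}, $Q_\asymp=1$ means that $D(t)\to\infty$ for every $q>1$. Integrating the second identity in \eqref{eq:ode} over $J(t)$ we get
\[
 1-1/q\le D(t)\max_{J(t)}(R_n-1).
\]
Thus $T_n=1$ implies $Q_\asymp=1$.

Conversely, let $Q_\asymp=1$. For every $q>1$ and large $t$ the interval $[\ell(t)-1/t,\ell(t)+1/t]$ lies in $[\ell(qt),\ell(t/q)]$. So $m_n/t\to1$ uniformly on the former interval. If $X$ has the law $P_{n,\ell(t)}$, then \eqref{eq:ode} gives $\E e^{\pm X/t}\to e^{\pm1}$. Therefore
\[
 R_n(\ell(t))-1=\E[(X/t-1)^2]\le2\,\E[\cosh(X/t-1)-1]\to0,
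\]
that is, $T_n=1$.
\end{proof}

\begin{Rem}\label{rem:convex}
The proof of the lower bounds does not use complete monotonicity of $f_n$. It applies to any comparison function that tends to $\infty$ at $0$ and whose logarithm is $C^1$ and strictly convex near $0$.
\end{Rem}

\section{Polar singularities}\label{sec:polar}

We use three standard facts of potential theory (see \cite{Ra}, in particular Theorems 3.4.3 and 3.6.1).
\begin{itemize}
\item[(P-1)] Let $u_k$ be subharmonic and locally uniformly bounded above on an open set. Then the upper semicontinuous regularization $u$ of $\limsup_ku_k$ is subharmonic. If $u\le\gamma$ near a compact set and $\gamma'>\gamma$, then $u_k\le\gamma'$ on that set for large $k$.
\item[(P-2)] A subharmonic function that is bounded above extends subharmonically across a closed polar set.
\item[(P-3)] A compact polar set has zero length. Hence it misses almost every circle with a given center.
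\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:polar}]
We translate $\Delta$ and $E$ so that $F(z):=f(\sigma_0+z)$ is holomorphic on $\Delta\setminus E$ and $\Delta$ is centered at $0$. Suppose that $r(f)<\sigma_0$. Then $\nu(t_k,\infty)\le e^{(\sigma_0-2\varepsilon)t_k}$ for some $\varepsilon>0$ and $t_k\to\infty$. With $q=1+\varepsilon/|\sigma_0|$ it follows that $\mu((t_k,qt_k])\le e^{-\varepsilon t_k}$. Writing $x=\mathrm{Re}\,z$, put
\[
 S_k(z):=\int_{[0,t_k]}e^{-zs}\mu(ds),\qquad
 u_k(z):=\max\Bigl\{-1,\ x+\frac1{t_k}\log|F(z)-S_k(z)|\Bigr\}.
\]
The functions $S_k$ are entire, and the $u_k$ are subharmonic on $\Delta\setminus E$.

For every $\delta>0$ and $z\in\Delta\setminus E$,
\[
 e^{xt_k}|F(z)-S_k(z)|\le e^{\delta t_k}\bigl(|F(z)|+f_0(\delta)\bigr).
\]
For $x\ge\delta$ this is seen by writing $F-S_k$ as an integral over $(t_k,\infty)$, and for $x<\delta$ by estimating $F$ and $S_k$ separately. Thus the $u_k$ are locally uniformly bounded above and $\limsup_ku_k\le0$. If $x>\delta$, splitting the integral at $qt_k$ gives
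\[
 e^{xt_k}|F(z)-S_k(z)|\le e^{-\varepsilon t_k}+f_0(\delta)e^{(\delta q-(q-1)x)t_k}.
\]
So $\limsup_ku_k(z)\le-\min\{1,\varepsilon,(q-1)x\}$ for $x>0$.

By (P-1) and (P-2), the regularization $u$ of $\limsup_ku_k$ extends to a subharmonic function on $\Delta$. It is non-positive, as $E$ has zero area, and it is negative at some points. The maximum principle gives $u(0)<0$. By upper semicontinuity, $u\le-3c$ on $\{|z|<c\}\subset\Delta$ for some $c>0$. By (P-3) there is $\rho\in(0,c)$ such that the circle $|z|=\rho$ misses $E$. On this circle (P-1) gives $u_k\le-2c$, and hence $|F-S_k|\le e^{-ct_k}$, for large $k$.

The entire functions $S_k$ thus converge uniformly on the circle, and so in the disc $|z|\le\rho$. Their limit is holomorphic near $0$ and agrees with $F$ for $x>0$. This is impossible, because $\sigma_0$ is a singular point of $f$.
\end{proof}

\section{Applications}\label{sec:app}

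\subsection{Regular variation and beyond}
We first recover Theorem \ref{thm:BF}. Let $f_n$ vary regularly with index $-\rho<0$. The monotone density theorem \cite[Section 1.7]{BGT} gives $\lambda f_{k+1}(\lambda)\sim(\rho+k-n)f_k(\lambda)$ for $k\ge n$. Hence
\[
 T_k=1+\frac1{\rho+k-n}\qquad\text{and}\qquad T=1 .
\]
Here $L(qt)-L(t)\to\rho\log q$, so $Q_\asymp=\infty$. Two-sided power estimates therefore give no lower bound for the rate.

If $\log f_0$ varies regularly with index $-\rho<0$, then $m_0$ has index $-\rho-1$, and $L$ varies regularly at infinity with index $\rho/(1+\rho)>0$. So $Q_{\log}=1$, and hence $Q_\asymp=T_0=T=1$.

The next examples are covered neither by Theorem \ref{thm:BF} nor by \cite{Na}.

\begin{Ex}
(a) Let $g\in\M$ satisfy $g_n(\lambda)\asymp\exp(\log^\beta(1/\lambda))$ with $\beta>1$. For this comparison function $\ell(t)$ is asymptotic to $\beta t^{-1}\log^{\beta-1}t$, so $D(t)\to\infty$ for every $q>1$. By Remark \ref{rem:convex}, $r(g)=\sigma_0$. For $\beta=1$ this fails by Example \ref{ex:dyadic}.

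(b) Let $\mu(ds)=(1+\sin\log s)\,ds$, so that
\[
 f_0(\lambda)=\lambda^{-1}\bigl(1+\mathrm{Im}\,(\Gamma(1+i)\lambda^{-i})\bigr).
\]
For each $q>1$,
\[
 P_{0,1/t}((t,qt))\ge\tfrac12e^{-q}\int_1^q\bigl(1+\sin\log(tx)\bigr)dx .
\]
The right side is a positive continuous periodic function of $\log t$, so $Q=1$ by Proposition \ref{prop:Q}. Also $T_0<\infty$, since $f_j\asymp\lambda^{-j-1}$. Thus $r(g)=\sigma_0$ for every $g\in\M$ with $g_0\sim f_0$. Both here and in Example \ref{ex:dyadic}, $\lambda f_0(\lambda)$ is asymptotically periodic in $\log\lambda$, and it is $T$ that separates the two cases.
\end{Ex}

\subsection{Scaling conditions}
Condition \eqref{eq:Mi} by itself gives no finite lower bound for $r(f)$. Let
\[
 \mu=\sum_{k\ge1}\exp\bigl((k!)^{1/3}\bigr)\delta_{k!}.
\]
From $s^{1/3}\le\lambda s/2+\lambda^{-1/2}$ we get $f_0(\lambda)\le2\lambda^{-1}\exp(\lambda^{-1/2})$. As $f_0(0+)=\infty$, it follows that $f\in\M$ and that the first condition in \eqref{eq:Mi} holds with $n=0$. If $k!\le1/\lambda<(k+1)!$, then
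\[
 f_0(2\lambda)\le k\exp\bigl((k!)^{1/3}\bigr)+e^{-1}f_0(\lambda),\qquad
 f_0(\lambda)\ge\exp\bigl(((k+1)!)^{1/3}-k-1\bigr).
\]
So $\limsup_{\lambda\to0+}f_0(2\lambda)/f_0(\lambda)\le e^{-1}$. Nevertheless $r(f)=-\infty$ by Lemma \ref{lem:rate}(ii).

A finite bound is restored by two-sided scaling:
\begin{equation}\label{eq:scaling}
 0<\liminf_{\lambda\to0+}\frac{f_n(2\lambda)}{f_n(\lambda)}\le\limsup_{\lambda\to0+}\frac{f_n(2\lambda)}{f_n(\lambda)}<1 .
\end{equation}
Indeed, $\lambda f_{n+1}(\lambda)\ge f_n(\lambda)-f_n(2\lambda)$ and $\lambda^2f_{n+2}(\lambda)\le8f_n(\lambda/2)$, so \eqref{eq:scaling} implies $T_n<\infty$. Theorem \ref{thm:main} then gives $Q<\infty$ and
\[
 \{r(g):\ g\in\M,\ g_n\sim f_n\}=[Q\sigma_0,\sigma_0].
\]

Every finite $Q>1$ occurs under \eqref{eq:scaling}. For $q>1$ let $\mu=\sum_{k\ge0}q^k\delta_{q^k}$. Then $f_0(\lambda)\asymp f_0(\lambda)-f_0(2\lambda)\asymp1/\lambda$, so \eqref{eq:scaling} holds. For $q'>q$ and $t\ge1$ the interval $(t,q't)$ contains an atom, whence $V_0(t,q')\ge te^{-q'}/f_0(1/t)$. This gives $Q\le q$, while $r(f)\le q\sigma_0$ by Lemma \ref{lem:rate}(ii). Thus $Q=q$, and $f$ itself attains the bound in Theorem \ref{thm:main}(i). In Example \ref{ex:dyadic} we have $T=9/8$ and $r(f)=2\sigma_0$.

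\subsection{Random sums}
Let $Y_1,Y_2,\dots$ be independent non-negative random variables with the common Laplace transform $f\in\M$. Let $M$ be an independent $\N$-valued random variable with generating function $\psi$. The sum $X=Y_1+\dots+Y_M$ has the Laplace transform $g=\psi\circ f$. Since $X\ge Y_1$, lower bounds pass trivially from the tail of $Y_1$ to that of $X$. Theorem \ref{thm:main} allows us to go in the other direction.

\begin{Prop}
Suppose that $f_0(0+)$ is finite and smaller than the radius of convergence of $\psi$. Then $g\in\M$. If $g$ satisfies (A), then so does $f$, and the two functions have the same constant $Q$. In particular,
\[
 \liminf_{t\to\infty}\frac1t\log\P(Y_1>t)\ge Q\sigma_0,
\]
where $Q$ is computed from the Laplace transform of $X$.
\end{Prop}

\begin{proof}
The function $g_0=\psi(f_0)$ is bounded and $X\ge Y_1$, so $g\in\M$. For $n\ge1$, Fa\`a di Bruno's formula expresses $g_n-\psi'(f_0)f_n$ as a linear combination of terms $\psi^{(j)}(f_0)f_{i_1}\cdots f_{i_j}$ with $j\ge2$ and positive indices $i_1,\dots,i_j$ of sum $n$. The factors $\psi^{(j)}(f_0)$ are bounded. Hence, if all $f_n$ are bounded, so are all $g_n$, and (A) for $g$ implies (A) for $f$.

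Let $n\ge N$ and $0<i<n$. For every $s>0$, H\"older's inequality gives
\[
 f_i(\lambda)\le s^i\mu([0,s])+f_n(\lambda)^{i/n}\mu((s,\infty))^{1-i/n}.
\]
Since $\mu$ is finite and $f_n(0+)=\infty$, we get $f_i=o(f_n^{i/n})$. So each of the above terms is $o(f_n)$, and $g_n\sim\psi'(f_0(0+))f_n$ for all $n\ge N$. The constant factor is positive and cancels in $R_n$. Hence $f$ and $g$ have the same $T$, and Theorem \ref{thm:main}(i) applies.
\end{proof}

\begin{thebibliography}{CFFM}

\bibitem[Al]{Al}
S.~M. Aly, \emph{On the distribution tail of stochastic differential equations: the one-dimensional case}, arXiv:1601.03858.

\bibitem[BF]{BF}
S.~Benaim and P.~Friz, \emph{Smile asymptotics II: models with known moment generating functions}, J. Appl. Probab. \textbf{45} (2008), 16--32; arXiv:math/0608619.

\bibitem[BGT]{BGT}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular variation}, Cambridge University Press, Cambridge, 1987.

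\bibitem[Bo]{Bo}
G.~Bourion, \emph{L'ultraconvergence dans les s\'eries de Taylor}, Hermann, Paris, 1937.

\bibitem[CFFM]{CFFM}
A.~Cant\'on, J.~L. Fern\'andez, P.~Fern\'andez and V.~J. Maci\'a, \emph{Growth of power series with nonnegative coefficients, and moments of power series distributions}, arXiv:2401.14473.

\bibitem[KMN]{KMN}
T.~Kalmes, J.~M\"uller and M.~Nie\ss, \emph{On the behaviour of power series in the absence of Hadamard--Ostrowski gaps}, C. R. Math. Acad. Sci. Paris \textbf{351} (2013), 255--259.

\bibitem[Mi]{Mi}
A.~Mimica, \emph{Exponential decay of measures and Tauberian theorems}, arXiv:1301.2690. Statements and numbering are quoted from the arXiv text.

\bibitem[Na]{Na}
K.~Nakagawa, \emph{Application of Tauberian theorem to the exponential decay of the tail probability of a random variable}, IEEE Trans. Inform. Theory \textbf{53} (2007), 3239--3249; arXiv:math/0602569.

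\bibitem[Ra]{Ra}
T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, Cambridge, 1995.

\bibitem[Wi]{Wi}
D.~V. Widder, \emph{The Laplace transform}, Princeton University Press, Princeton, 1941.

\end{thebibliography}

\end{document}
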